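\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the extended Flaherty-Keller formula]{A short proof of the extended Flaherty-Keller formula for densely packed convex inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a periodic elastic composite whose rigid inclusions nearly touch. We give a short proof, with remainder $O(1)$, of the Flaherty-Keller formula for elliptic inclusions and of its extension by H.G.~Li and Y.~Li to $m$-convex inclusions, for every real $m>2$. The proof compares the stress of the uncorrected Keller function with an explicit divergence-free stress, which is a polynomial of degree at most two across the gap. One application of the Cauchy-Schwarz inequality then determines the energy up to a bounded term, for any convex $C^2$ inclusion symmetric about both axes. No singular solutions, elliptic regularity, iteration or uniform Korn inequality are needed.
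\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
The effective moduli of a composite with rigid inclusions become infinite as the distance $\epsilon$ between neighboring inclusions tends to zero. For conductivity, the rate was found by Keller \cite{K} and justified by Berlyand and Kolpakov \cite{BK}; see \cite{GB} for nearly square inclusions and \cite[Section 10.10]{M} for a survey. The elastic counterpart is due to Flaherty and Keller \cite{FK}.

We know of two rigorous approaches to the elastic formula. Kang and Yu \cite{KY} use the primal and dual variational principles. Their upper bound comes from the Keller function. Their lower bound comes from singular solutions of the Lam\'e system, which are attached to the osculating disks and are estimated in the separate paper \cite{KY2}; it therefore requires positive curvature. (The arXiv version of \cite{KY} states the remainder as $O(1)$, while \cite{LL} quotes the result with remainder $O(\epsilon^{-1/4})$.) Li and Li \cite{LL} obtain the remainder $O(1)$ and also treat $m$-convex inclusions, whose curvature vanishes at the gap. They add a corrector to the Keller function and bound the gradient of the error pointwise, by the energy iteration of Bao, Li and Li \cite{BLL} and rescaled elliptic estimates. Li and Xu \cite{LX} develop this second approach further.

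The purpose of this paper is to prove the two theorems of \cite{LL} by an elementary argument. We return to the duality used in \cite{KY}, but replace the singular solutions by the two matrices \eqref{sigma} below. They depend on the inclusion only through the width of the gap, so both moduli and all $m\geq2$ are handled by one computation.

\subsection{Formulation of the problem}
The setting is that of \cite{LL}. The period cell is $Y=(-L_1,L_1)\times(-L_2,L_2)$. The inclusion $D$ is a convex domain with $C^2$ boundary, symmetric about both axes, of half-width $a<L_1$ and half-height $b<L_2$. We put
$$\epsilon:=2(L_2-b),\qquad \Omega:=Y\setminus\overline D .$$
The Lam\'e constants of the matrix satisfy $\mu>0$ and $\lambda+\mu>0$. We write $e(u)=\frac12(\nabla u+(\nabla u)^T)$ and $(A,B)=\sum_{j,k}A_{jk}B_{jk}$. For symmetric $A$,
\begin{equation}\label{pos}
\mathbb{C}A:=\lambda(\operatorname{tr}A)I+2\mu A,\qquad (\mathbb{C}A,A)\geq 2\min\{\mu,\lambda+\mu\}\,|A|^2 .
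\end{equation}
Let $\psi_1=(1,0)^T$ and $\psi_2=(0,1)^T$, and let $n$ be the outer unit normal. For $i=1,2$, the displacement $v_i$ solves
\begin{equation}\label{cell}
\begin{cases}
\nabla\cdot\mathbb{C}e(v_i)=0&\text{in }\Omega,\\
v_i=0&\text{on }\partial D,\\
(\mathbb{C}e(v_i))n=0&\text{on }x_1=\pm L_1,\\
v_i=\pm\frac12\psi_i&\text{on }x_2=\pm L_2.
\end{cases}
\end{equation}
To state this in weak form, set
\begin{gather*}
\mathcal{B}(u,w):=\int_\Omega(\mathbb{C}e(u),e(w))\,dx,\\
H:=\{w\in H^1(\Omega;\mathbb{R}^2): w=0\text{ on }\partial D\text{ and on }x_2=\pm L_2\}.
\end{gather*}
Then $v_i$ is the unique function in $H^1(\Omega;\mathbb{R}^2)$ which takes the Dirichlet values in \eqref{cell} and satisfies
\begin{equation}\label{weak}
\mathcal{B}(v_i,w)=0\quad\text{for all }w\in H.
\end{equation}

\subsection{The Flaherty-Keller formula}
Let $E=\mu(3\lambda+2\mu)/(\lambda+\mu)$ be Young's modulus of the matrix. The effective shear and extensional moduli are
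\begin{equation}\label{moduli}
\mu^*=\frac{L_2}{L_1}\,\mathcal{E}_1,\qquad E^*=\frac{E}{\lambda+2\mu}\,\frac{L_2}{L_1}\,\mathcal{E}_2,
\end{equation}
where $\mathcal{E}_i$ is the force on the top of the cell in the direction $\psi_i$:
\begin{equation}\label{force}
\mathcal{E}_i:=\int_{-L_1}^{L_1}\big((\mathbb{C}e(v_i))n\big)(x_1,L_2)\cdot\psi_i\,dx_1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LL}}]\label{thm1}
Let $D=\{x_1^2/a^2+x_2^2/b^2<1\}$, and let $\kappa_0=b/a^2$ be the curvature of $\partial D$ at $(0,\pm b)$. As $\epsilon\to0$,
$$\mu^*=\mu\frac{L_2}{L_1}\frac{\pi}{\sqrt{\kappa_0\epsilon}}+O(1),\qquad
E^*=E\frac{L_2}{L_1}\frac{\pi}{\sqrt{\kappa_0\epsilon}}+O(1).$$
\end{theorem}

\subsection{The extended Flaherty-Keller formula}
The second theorem concerns rounded squares, called $m$-convex inclusions in \cite{LL}. The exponent $m$ need not be an integer.

\begin{theorem}[{\cite[Theorem 1.5]{LL}}]\label{thm2}
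Let $m>2$, $D=\{|x_1|^m+|x_2|^m<r^m\}$ and $\kappa_0=\frac2m r^{1-m}$. As $\epsilon\to0$,
\begin{align*}
\mu^*&=2\mu\frac{L_2}{L_1}\frac{\pi}{m\sin\frac\pi m}\,\frac{1}{\kappa_0^{1/m}\epsilon^{1-1/m}}+O(1),\\
E^*&=2E\frac{L_2}{L_1}\frac{\pi}{m\sin\frac\pi m}\,\frac{1}{\kappa_0^{1/m}\epsilon^{1-1/m}}+O(1).
\end{align*}
\end{theorem}

Our bounds on the remainders do not depend on the distance from $D$ to the vertical sides of $Y$. They therefore apply to a square cell, in which that distance also tends to zero.

\begin{corollary}\label{cor}
Let $L_1=L_2$ and $D=\{|x_1|^m+|x_2|^m<r^m\}$ with $m\geq2$. Let $f=|D|/|Y|$, and let $f_*=\Gamma(\frac1m)^2/\big(2m\Gamma(\frac2m)\big)$ be the volume fraction at contact. As $f\uparrow f_*$,
$$\mu^*=\mu K+O(1),\quad E^*=EK+O(1),\quad\text{where}\quad
K=\frac{\pi}{\sin\frac\pi m}\Big(\frac{2f_*}{m(f_*-f)}\Big)^{1-\frac1m}.$$
\end{corollary}

\begin{remark}
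For disks, $K=\frac12\pi^{3/2}(\frac\pi4-f)^{-1/2}$. The coefficients printed in \cite[Corollaries 1.4 and 1.6]{LL} are larger by the factor $2^{1-1/m}$. The computation in Section \ref{sec3} shows that the value above is the one implied by Theorems \ref{thm1} and \ref{thm2}.
\end{remark}

\subsection{Outline of the proof}
As in \cite{KY,LL}, we first express the force as an energy. For an $H^1$ solution, \eqref{force} is understood through Green's formula: $\mathcal{E}_i=\mathcal{B}(v_i,z)$, where $z\in H^1(\Omega;\mathbb{R}^2)$ equals $\psi_i$ on $x_2=L_2$ and vanishes on $x_2=-L_2$ and on $\partial D$. Put $\tilde z(x)=-z(-x)$. Uniqueness gives $v_i(x)=-v_i(-x)$, so $\mathcal{B}(v_i,\tilde z)=\mathcal{B}(v_i,z)$. Since $\frac12(z+\tilde z)-v_i\in H$, it follows from \eqref{weak} that
\begin{equation}\label{energy}
\mathcal{E}_i=\mathcal{B}(v_i,v_i).
\end{equation}

Next we describe the gap. For $|x_1|<a$, the boundary of $D$ consists of the graphs $x_2=\pm(b-h(x_1))$, where $h$ is even, convex and $C^2$, with $h(0)=h'(0)=0$. The vertical distance between neighboring inclusions is
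$$\delta(x_1):=\epsilon+2h(x_1)<2L_2 .$$
Fix $0<s_0<s<a$ with $h(s_0)>0$, which is possible since $D$ is not a rectangle. Let $t:=x_2-L_2$ for $x_2>0$ and $t:=x_2+L_2$ for $x_2<0$. Then
\begin{equation}\label{gap}
\Omega_s:=\Omega\cap\{|x_1|<s\}=\big\{|x_1|<s,\ 0<|t|<\tfrac12\delta(x_1)\big\}.
\end{equation}
This set has two components, one above $D$ and one below, and its vertical sections have total length $\delta(x_1)$.

We use two auxiliary fields. The first is the Keller displacement
\begin{equation}\label{keller}
u_i:=\phi\,\psi_i,\qquad
\phi:=\operatorname{sgn}(x_2)\,\max\Big\{\frac12-\frac{|t|}{\delta(\min\{|x_1|,s\})},\,0\Big\}.
\end{equation}
The function $\phi$ vanishes near $x_2=0$, is Lipschitz, and equals $\pm\frac12$ on $x_2=\pm L_2$. It also vanishes on $\overline D$, because $|t|>\delta(x_1)/2$ in $D$ and $\delta$ is nondecreasing in $|x_1|$. Hence $u_i-v_i\in H$.

The second is a stress. Fix $\chi\in C_c^\infty(-s,s)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-s_0,s_0]$, and put $g(x_1):=\chi(x_1)/\delta(x_1)$. In $\Omega_s$ define
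\begin{equation}\label{sigma}
\sigma_1:=\begin{pmatrix}0&\mu g\\ \mu g&-\mu tg'\end{pmatrix},\qquad
\sigma_2:=\begin{pmatrix}\lambda g&-\lambda tg'\\ -\lambda tg'&(\lambda+2\mu)g+\frac{\lambda}{2}t^2g''\end{pmatrix},
\end{equation}
and set $\sigma_i:=0$ in the rest of $\Omega$. The terms without $t$ reproduce the leading part of $\mathbb{C}e(u_i)$, and the terms with $t$ make the divergence vanish. These two properties yield the following estimate.

\begin{prop}\label{prop}
For $i=1,2$, we have $\|e(u_i-v_i)\|_{L^2(\Omega)}\leq C$, with $C$ independent of $\epsilon$.
\end{prop}

By \eqref{weak}, the energies of $u_i$ and $v_i$ differ exactly by the energy of $u_i-v_i$. It then remains only to integrate the explicit function \eqref{keller}.

\begin{remark}
Estimating the error of a trial displacement by means of an equilibrated stress is the hypercircle method of Prager and Synge \cite{PS}. For conductivity, the pairing of the Keller function with the flux $(0,1/\delta)$ is standard; see \cite{BK} and \cite[Lemma 6.1]{G}, and see \cite{BGN} for dual bounds in the gaps of a suspension. The elastic energy of the Keller function is computed in \cite{KY}. Global energy bounds similar to Proposition \ref{prop}, proved with Korn's inequality, are the starting point of the iteration in \cite{BLL} and \cite[Lemma 2.2]{LL}. What we add is the choice \eqref{sigma} and the observation that the energy bound alone suffices. The pointwise gradient estimate \cite[Proposition 1.8]{LL} is of independent interest; we neither use nor reprove it.
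\end{remark}

Section \ref{sec2} contains the proofs of Proposition \ref{prop} and of both theorems. Corollary \ref{cor} is derived in Section \ref{sec3}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

Let $M:=\max_{[-s,s]}\delta''$, which does not depend on $\epsilon$. In Proposition \ref{prop}, in Theorem \ref{thmE} below and in their proofs, the constants $C$ and those implied by $O(\cdot)$ depend only on $\lambda,\mu,s_0,s$ and on upper bounds for $L_1$, $L_2$, $M$ and $1/h(s_0)$.

Both theorems follow from one statement, valid for every inclusion $D$ described in Section 1.2.

\begin{theorem}\label{thmE}
Let $c_1=\mu$ and $c_2=\lambda+2\mu$. Then
$$\mathcal{E}_i=c_i\int_{-s}^{s}\frac{dx_1}{\delta(x_1)}+O(1),\qquad i=1,2.$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
In both theorems $D=\{|x_1/a|^m+|x_2/b|^m<1\}$ with $m\geq2$, and $\kappa_0=2b/(ma^m)$. Take $s_0=a/4$ and $s=a/2$. We compare
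$$\delta=\epsilon+2b\big(1-(1-|x_1/a|^m)^{1/m}\big)\qquad\text{with}\qquad\delta_0:=\epsilon+\kappa_0|x_1|^m .$$
Here the constants may also depend on $m$, $a$ and $b$, locally uniformly. On $[-s,s]$, Taylor's formula gives $0\leq\delta-\delta_0\leq C|x_1|^{2m}\leq C\delta_0^2$, and hence $0\leq 1/\delta_0-1/\delta\leq C$. Moreover $\int_{|x_1|>s}\delta_0^{-1}dx_1\leq C$. Therefore
$$\int_{-s}^s\frac{dx_1}{\delta}=\int_{\mathbb{R}}\frac{dx_1}{\epsilon+\kappa_0|x_1|^m}+O(1)
=\frac{2\pi}{m\sin\frac\pi m}\,\frac{1}{\kappa_0^{1/m}\epsilon^{1-1/m}}+O(1),$$
by scaling and Euler's integral $\int_0^\infty(1+y^m)^{-1}dy=\pi/(m\sin\frac\pi m)$. Now apply Theorem \ref{thmE} and \eqref{moduli}. The case $m=2$ is Theorem \ref{thm1}, and the case $m>2$, $a=b=r$ is Theorem \ref{thm2}.
\end{proof}

\subsection{Elementary estimates}
On $[0,s]$ we have $\delta'\geq0$, so $(\delta'^2)'=2\delta'\delta''\leq2M\delta'$. Integrating from $0$ and using evenness, we get
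$$\delta'^2\leq 2M\delta\quad\text{on }[-s,s].$$
Consequently
$$\Big(\frac1\delta\Big)'=-\frac{\delta'}{\delta^2}=O(\delta^{-3/2}),\qquad
\Big(\frac1\delta\Big)''=\frac{2\delta'^2}{\delta^3}-\frac{\delta''}{\delta^2}=O(\delta^{-2}).$$
Since $\delta\leq C$, the product rule gives the same bounds for $g'$ and $g''$, respectively. Also $\delta\geq2h(s_0)$ wherever $\chi\neq1$. In $\Omega_s$ we have $|t|<\delta/2$ and $\phi=\pm\frac12+t/\delta$. Thus, in $\Omega_s$,
\begin{gather}
g=\frac1\delta+O(1),\qquad tg'=O(\delta^{-1/2}),\qquad t^2g''=O(1),\label{estg}\\
\partial_2\phi=\frac1\delta,\qquad \partial_1\phi=t\Big(\frac1\delta\Big)'=O(\delta^{-1/2}).\label{estphi}
\end{gather}
Any term of size $O(\delta^{-1/2})$ is bounded in $L^2(\Omega_s)$, because \eqref{gap} gives
\begin{equation}\label{area}
\int_{\Omega_s}\frac{dx}{\delta(x_1)}=2s .
\end{equation}
Finally, by \eqref{keller},
\begin{equation}\label{outside}
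|\nabla\phi|\leq\frac1{\delta(s)}\leq C\quad\text{a.e. in }\Omega\setminus\Omega_s .
\end{equation}

\subsection{Proof of Proposition \ref{prop}}
Let
$$S_1:=\mathbb{C}e(x_2\psi_1)=\begin{pmatrix}0&\mu\\ \mu&0\end{pmatrix},\qquad
S_2:=\mathbb{C}e(x_2\psi_2)=\begin{pmatrix}\lambda&0\\0&\lambda+2\mu\end{pmatrix}.$$
By \eqref{estg} and \eqref{estphi}, both $\sigma_i$ and $\mathbb{C}e(u_i)$ are equal to $\delta^{-1}S_i+O(\delta^{-1/2})$ in $\Omega_s$. Hence \eqref{area} and \eqref{outside} give
\begin{equation}\label{close}
\|\mathbb{C}e(u_i)-\sigma_i\|_{L^2(\Omega)}\leq C .
\end{equation}

In each component of $\Omega_s$ we have $\partial_1t=0$ and $\partial_2t=1$, so
$$\nabla\cdot\sigma_1=\begin{pmatrix}0\\ \mu g'-\mu g'\end{pmatrix}=0,\qquad
\nabla\cdot\sigma_2=\begin{pmatrix}\lambda g'-\lambda g'\\ -\lambda tg''+\lambda tg''\end{pmatrix}=0 .$$
This uses only $g\in C^2$, since the entry containing $g''$ is differentiated only in $x_2$. Put $w:=u_i-v_i\in H$, and choose $\eta\in C_c^\infty(-s,s)$ equal to $1$ near the support of $\chi$. Then $\eta(x_1)w\in H_0^1(\Omega_s;\mathbb{R}^2)$. As $\sigma_i$ is symmetric and divergence free,
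\begin{equation}\label{orth}
\int_\Omega(\sigma_i,e(w))\,dx=\int_{\Omega_s}(\sigma_i,\nabla(\eta w))\,dx=0 .
\end{equation}

Using \eqref{weak}, then \eqref{orth}, and then \eqref{close} with the Cauchy-Schwarz inequality, we obtain
$$\mathcal{B}(w,w)=\mathcal{B}(u_i,w)=\int_\Omega\big(\mathbb{C}e(u_i)-\sigma_i,\,e(w)\big)\,dx\leq C\|e(w)\|_{L^2(\Omega)} .$$
By \eqref{pos}, the left side is at least $2\min\{\mu,\lambda+\mu\}\|e(w)\|_{L^2(\Omega)}^2$. Hence $\|e(w)\|_{L^2(\Omega)}\leq C$. \qed

\subsection{Proof of Theorem \ref{thmE}}
Again let $w=u_i-v_i$. Since $\mathcal{B}(v_i,w)=0$, it follows from \eqref{energy} and Proposition \ref{prop} that
$$\mathcal{E}_i=\mathcal{B}(u_i,u_i)-\mathcal{B}(w,w)=\mathcal{B}(u_i,u_i)+O(1).$$
For $u_i=\phi\psi_i$, the energy density is
$$(\mathbb{C}e(u_i),e(u_i))=\mu|\nabla\phi|^2+(\lambda+\mu)(\partial_i\phi)^2 .$$
By \eqref{estphi} it equals $c_i\delta^{-2}+O(\delta^{-1})$ in $\Omega_s$, and by \eqref{outside} it is bounded elsewhere. In view of \eqref{area} and \eqref{gap},
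$$\mathcal{B}(u_i,u_i)=c_i\int_{\Omega_s}\frac{dx}{\delta^2}+O(1)=c_i\int_{-s}^s\frac{dx_1}{\delta}+O(1).$$
This proves Theorem \ref{thmE}, and with it Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Proof of Corollary \ref{cor}}\label{sec3}

The moduli and the volume fraction are invariant under dilation, so we may take $r=1$ and $L_1=L_2=1+\epsilon/2$. No constant in Section \ref{sec2} depends on $L_1-a$, so the formulae proved there remain valid. As $\kappa_0=2/m$, they read
$$\mu^*=\mu K_0+O(1),\quad E^*=EK_0+O(1),\quad\text{where}\quad
K_0=\frac{\pi}{\sin\frac\pi m}\Big(\frac{2}{m\epsilon}\Big)^{1-\frac1m}.$$
The area of $D$ is $4\int_0^1(1-y^m)^{1/m}dy=4f_*$. Hence
$$f_*-f=f_*\big(1-(1+\epsilon/2)^{-2}\big)=f_*\,\epsilon\,(1+O(\epsilon)).$$
It follows that $K=K_0(1+O(\epsilon))=K_0+O(\epsilon^{1/m})$, which proves the corollary. \qed

\end{document}
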